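# Silverman's limit theorem and Dyson's inequality in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a rational map over a global function field. Hindes showed, under extra hypotheses, that the ratio of the degrees of numerator and denominator along a wandering orbit has its limit points in [1/2, 2]. We prove Silverman's theorem in full in this setting, with limit 1, and we determine exactly the maps for which the underlying local height estimate fails. The main tool is a theorem showing that an algebraic function of degree D has approximation exponent at most √(2D), unless it comes from constant points on a constant curve.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K=k(B)$ be the function field of a smooth projective curve. Global function fields are covered by extending constants to $\overline{\mathbb F}_p$. Write $K^s\subset\bar K$ for the separable and algebraic closures. Each place $v$ has value group $\mathbb Z$, and is extended to $\bar K$ by a fixed embedding $\bar K\subset\overline{K_v}$. Let $h$ be the Weil height, and put
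$$\lambda_v\big((x_0:x_1),(y_0:y_1)\big)=v(x_0y_1-x_1y_0)-\min_i v(x_i)-\min_i v(y_i).$$
For $\gamma\in\mathbb P^1(\bar K)$ of degree $D$ over $K$, put
$$E_v(\gamma)=\limsup_{x\in K,\ h(x)\to\infty}\lambda_v(x,\gamma)/h(x).$$
Liouville's inequality says that $\lambda_v(x,\gamma)\le Dh(x)+O(1)$ for $x\ne\gamma$. If $E_v(\gamma)>0$, then $\gamma\in\mathbb P^1(K_v)$, so $\gamma$ is separable over $K$.

Let $\phi\in K(x)$ have degree $d\ge2$, iterates $\phi^n$ and canonical height $\hat h$. A point is *wandering* if its forward orbit is infinite, and *exceptional* if its backward orbit is finite. The map is *isotrivial* if it is conjugate over $\bar K$ to a map in $k(x)$.

### Previous results

Over number fields, Silverman [Si] proved that $\lambda_v(\phi^n(\alpha),\beta)=o(d^n)$ for wandering $\alpha$ and non-exceptional $\beta$. His proof uses Roth's theorem, which is false in characteristic $p$. The best results I know in characteristic $p$ are as follows. When $K=k(t)$, write $\phi^n(\alpha)=a_n/b_n$ in lowest terms.

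* Hindes [H1] proved $\limsup\deg a_n/\deg b_n\le2$ over $\mathbb F_q(t)$. He assumed that $\infty$ is not postcritical and that a linear system attached to $\phi$ is inconsistent.
* Carney, Hindes and Tucker [CHT] proved finiteness of $S$-integral points in orbits of non-isotrivial maps. They left the isotrivial case open, apart from partial results in [HSW].
* Hindes [H2] treated non-isotrivial maps over $\overline{\mathbb F}_p(t)$. He proved $E_v(\gamma)\le\lceil d^m/2\rceil+1$ for $\gamma\in\phi^{-m}(\beta)$, when $m$ is large and $\beta$ is not postcritical. He deduced that the limit points of $\deg a_n/\deg b_n$ lie in $[1/2,2]$ if neither $0$ nor $\infty$ is postcritical.

The factor 2 comes from the Thue-type bounds of Osgood [Os], Voloch [Vo] and Lasjaunias–de Mathan [LM], which have size $D/2$. Kim, Thakur and Voloch [KTV] obtained further bounds under Kodaira–Spencer hypotheses on auxiliary curves.

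### New results

For a power $q>1$ of $p$, let $f_q(x)=x+x^q$. Call $\phi$ an **Artin–Schreier map** if
$$\phi^a\circ\theta=\theta\circ f_q^{\,b}$$
for some $q$, some $a,b\ge1$ and some nonconstant $\theta\in\bar K(x)$. The degree of such a map is a power of $p$. It follows from Theorems A and C that, for $k=\overline{\mathbb F}_p$, such a map is also isotrivial.

**Theorem A.** *Let $k=\overline{\mathbb F}_p$. The following are equivalent.*

1. *$\phi$ is not an Artin–Schreier map.*
2. *For every finite extension $K'/K$, every place $v$ of $K'$, every wandering $\alpha\in\mathbb P^1(K')$ and every non-exceptional $\beta\in\mathbb P^1(K')$,*
$$\lim_{n\to\infty}\lambda_v(\phi^n(\alpha),\beta)/d^n=0.$$

**Corollary B.** *Suppose that $\phi$ is non-isotrivial, or that $k=\overline{\mathbb F}_p$ and $\phi$ is not an Artin–Schreier map. Let $\alpha\in\mathbb P^1(K)$ be wandering.*

*(a) Let $K=k(t)$. If $\infty$ is not exceptional, then $\deg b_n\sim d^n\hat h(\alpha)$. If $0$ is not exceptional, then $\deg a_n\sim d^n\hat h(\alpha)$. If neither is exceptional, then*
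$$\lim_{n\to\infty}\frac{\deg a_n}{\deg b_n}=1 .$$

*(b) If $S$ is a finite set of places and $\beta\in\mathbb P^1(K)$ is not exceptional, then only finitely many $\phi^n(\alpha)$ are $S$-integral relative to $\beta$.*

There is no separability or postcritical hypothesis. Section 5 checks that every map covered by the main theorem of [H1] is covered here.

For non-isotrivial maps we prove more, over any $k$.

**Theorem C.** *Let $\phi$ be non-isotrivial.*

*(a) There are $\delta>0$ and $D_0$ such that $E_v(\gamma)\le\sqrt{2D}$ for every place $v$ and every $\gamma$ of degree $D\ge D_0$ with $\hat h(\gamma)<\delta$. In particular, for $\beta\in\mathbb P^1(K)$ and $m$ large, $E_v(\gamma)\le\sqrt{2d^m}$ for all $\gamma\in\phi^{-m}(\beta)$.*

*(b) Given $v$, $\varepsilon>0$ and a non-exceptional $\beta\in\mathbb P^1(K)$, there is an $N$ such that*
$$\lambda_v(\phi^n(\alpha),\beta)\le\varepsilon\, d^n\hat h(\alpha)$$
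*for all $n\ge N$ and all wandering $\alpha\in\mathbb P^1(K)$.*

These results rest on a characteristic $p$ form of Dyson's bound [Dy].

**Theorem D.** *Let $\gamma\in\bar K$ have degree $D$, and suppose $E=E_v(\gamma)>\sqrt{2D}$.*

*(a) There are a smooth projective curve $C$ over $k$ and a function $\pi\in K^s(C)\setminus K^s$ with the following property. For each conjugate $\gamma'$ of $\gamma$, at least $(E/D)\deg\pi$ points of the fibre $\pi^*(\gamma')$, counted with multiplicity, lie in $C(k)$.*

*(b) For every place $w$ there is $\sigma\in\mathrm{PGL}_2(\bar K)$ such that each residue class of $\mathbb P^1$ at $w$ contains at most $D/E$ of the points $\sigma(\gamma')$.*

The constants in our theorems are not effective.

### Method and credit

We regard a sequence of good approximations to $\gamma$ as one element of an ultrapower of $K$, and study the field generated by all its Hasse derivatives. If $E>\sqrt{2D}$, this is the function field of a curve, and the derivatives descend that curve to $k$.

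Auxiliary differential polynomials go back to Kolchin and Osgood [Os], and Frobenius descent in this subject to [Vo, LM]. The use of an ultrapower is in the spirit of Robinson and Roquette [RR]. Pulling back by a large iterate is Silverman's idea. The use of equidistribution at a place of bad reduction comes from [CHT], where it is credited to Rivera-Letelier, and from [H2].

## 2. Proof of Theorem D

### 2.1. Set-up

Fix a uniformizer $t\in K$ at $v$. The Hasse derivatives $\partial_i$, with $\partial_it^j=\binom ji t^{j-i}$, act compatibly on $K_v=k((t))$ and on each separable algebraic extension of $K$. They satisfy $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$, and the Taylor map
$$T(g)=\sum_{i\ge0}\partial_i(g)z^i$$
is a ring homomorphism. The elements of $K^s$ fixed by $T$ are those of $k$. We use two estimates:
$$v(\partial_ix)\ge v(x)-i\qquad(x\in K_v),\tag{1}$$
$$w(\partial_ix)\ge(i+1)\min(0,w(x))-c_{i,w}\qquad(x\in K).\tag{2}$$
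Here $c_{i,w}\ge0$ does not depend on $x$, and for fixed $i$ it vanishes for almost all places $w$.

To see (2) when $w(x)\ge0$, note that $t-t(w)$ is a uniformizer at almost every $w$. At the other places, write $\partial_i$ as a $K$-linear combination of Hasse derivatives for a local uniformizer. The case $w(x)<0$ follows by expanding $T(x)=1/T(1/x)$.

Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$, and let $K^*=K^{\mathbb N}/\mathcal U$, with $\partial_i$ acting coordinatewise. The extension $K^*/K$ is elementary, hence regular. So $\Omega=K^*\otimes_KK^s$ is a field, and $T$ extends to it.

**Proposition 1.** *Let $\gamma\in K_v$ be algebraic of degree $D$. Let $\xi=(x_n)\in K^*$ satisfy $h(x_n)\to\infty$ and*
$$E:=\lim_{\mathcal U}\frac{v(x_n-\gamma)}{h(x_n)}>\sqrt{2D}.$$
*Put $\Lambda=K^s(\xi,\partial_1\xi,\partial_2\xi,\dots)\subset\Omega$. Then the $T$-fixed elements of $\Lambda$ form the function field $k(C)$ of a smooth projective curve, and $\Lambda=K^s(C)$. The function $\pi=\xi$ has the property in Theorem D(a).*

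Theorem D(a) follows by taking a sequence that realizes $E_v(\gamma)$.

We turn to the proof of the proposition. Liouville's inequality gives $E\le D$, so $D\ge E>2$. For $g=(g_n)\in K^*$ put
$$\mathbf h(g)=\lim_{\mathcal U}\frac{h(g_n)}{h(x_n)},\qquad \mathbf v(g)=\lim_{\mathcal U}\frac{v(g_n)}{h(x_n)}.$$
Define $\mathbf h(g_1,\dots,g_s)$ in the same way, using the height of $(1:g_1:\dots:g_s)$.

The elements with $\mathbf h(g)<\infty$ form a field $\mathcal F\supset K(\xi)$, which is stable under the $\partial_i$ by (2). On $\mathcal F$, the function $\mathbf v$ is a real valuation that is trivial on $K$, and
$$|\mathbf v(g)|\le\mathbf h(g)\quad(g\ne0),\qquad\qquad \mathbf v(\partial_ig)\ge\mathbf v(g).\tag{3}$$
Since $\mathbf h(\xi)=1$, the element $\xi$ is not in $K$, so it is transcendental over $K$. If $f$ is the minimal polynomial of $\gamma$, then $\mathbf v(f(\xi))=E$.

For each $r$ choose $R_r\in K[X]$ with $R_r(\gamma)=\partial_r\gamma$. Applying (1) to $x_n-\gamma$ gives
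$$\mathbf v\big(\partial_r\xi-R_r(\xi)\big)\ge E.\tag{4}$$

Let $L\subset\mathcal F$ be an extension of $K(\xi)$ of finite degree $\kappa$. Then $\mathbf v|_L=(E/e)\operatorname{ord}_P$, where $P$ is a zero of $f(\xi)$ and $e=\operatorname{ord}_Pf(\xi)$. Let
$$\nu=e\deg(P)/D\le\kappa$$
be the local degree of $L/K(\xi)$ at $P$. Write $(g)_\infty$ for the polar divisor of $g\in L$.

**Lemma 2.** *In this situation:*

*(a) $\mathbf h(g_1,\dots,g_s)=\kappa^{-1}\deg\sup_j(g_j)_\infty$ for $g_j\in L$.*

*(b) If $g$ and $\partial_ig$ lie in $L$, then every pole of $\partial_ig$ is a pole of $g$.*

*(c) $\nu/\kappa\ge E/D$.*

*Proof.* (a) Let $X$ be the regular projective model of $L/K$. The inclusion $L\subset K^*$ is a point of $X(K^*)$, represented by points $z_n\in X(K)$. Let $A$ be a divisor on $X$. For each $N\ge1$, the two divisors
$$(\xi)_\infty\pm N\big(\kappa A-(\deg A)(\xi)_\infty\big)$$
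have positive degree. They are therefore ample, and their Weil heights are bounded below. Letting $N$ grow gives $\lim_{\mathcal U}h_A(z_n)/h(x_n)=\deg A/\kappa$. Take $A=\sup_j(g_j)_\infty$.

(b) By (2), $\mathbf h(g^{i+1},\partial_ig)\le\mathbf h(g^{i+1})$. Now apply (a).

(c) Choose $g\in L$ with $(g)_\infty=NP$ and $N>0$. By (3) and (a), $NE/e\le N\deg(P)/\kappa$. ∎

Put $L_r=K(\xi,\partial_1\xi,\dots,\partial_r\xi)$.

### 2.2. Each $L_r$ is finite and separable over $K(\xi)$

Suppose by induction that $L=L_{r-1}$ is finite over $K(\xi)$, and use the notation $X,\kappa,P,e,\nu$ for $L$. Let $A_0$ and $A_\infty$ be the integral closures in $L$ of $K[\xi]$ and $K[1/\xi]$. Their spectra cover $X$. Put $y=\partial_r\xi$ and $\tilde y=\partial_r(1/\xi)$. Expanding $1/T(\xi)$ gives
$$\tilde y=-\xi^{-2}y+\rho,\qquad \rho\in K[\xi^{-1},\partial_1\xi,\dots,\partial_{r-1}\xi]\subset A_0[\xi^{-1}],\tag{5}$$
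where the inclusion follows from Lemma 2(b).

Suppose that $y$ is transcendental over $L$. Consider the $K$-vector space
$$W_N=\Big(\bigoplus_{i=0}^NA_0\,y^i\Big)\cap\Big(\bigoplus_{i=0}^NA_\infty\,\xi^{2N}\tilde y^{\,i}\Big).$$
By (5), the two modules glue to a vector bundle of rank $N+1$ on $X$, whose space of global sections is $W_N$. The transition matrix is triangular, with diagonal entries $\pm\xi^{2N-2i}$. So the bundle has degree $\sum_i(2N-2i)\kappa=\kappa N(N+1)$, and Riemann–Roch gives
$$\dim W_N\ge\kappa N^2-O(N).\tag{6}$$

Let $G=(G_n)\in W_N$. Then $G$ is integral over $K[\xi,y]$, and $\xi^{-2N}G$ is integral over $K[1/\xi,\tilde y]$. These two integral equations hold coordinatewise for $\mathcal U$-almost all $n$. Use the first where $w(x_n)\ge0$ and the second where $w(x_n)<0$. By (2),
$$w(G_n)\ge2N\min(0,w(x_n))-c_w,$$
where the $c_w$ do not depend on $n$ and almost all vanish. Hence $\mathbf h(G)\le2N$. By (3), $\mathbf v(G)>2N$ forces $G=0$.

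Now write $G=\sum_{i}g_i\,(y-R_r(\xi))^i$ with $g_i\in A_0\subset\mathcal O_P$. By (4), we have $\mathbf v(G)>2N$ as soon as
$$(E/e)\operatorname{ord}_P(g_i)+iE>2N\quad\text{for all }i.$$
Counting these linear conditions gives
$$\dim W_N\le\deg(P)\cdot\#\{(i,j)\in\mathbb Z_{\ge0}^2: i+j/e\le2N/E\}=\frac{2D\nu}{E^2}N^2+O(N).$$
Since $\nu\le\kappa$ and $E^2>2D$, this contradicts (6). So every $L_r$ is finite over $K(\xi)$.

For separability it suffices to treat $L=L_{q-1}$, with $q$ a power of $p$. If $i,j<q\le i+j$, then $p$ divides $\binom{i+j}{i}$. So $L$ is stable under $\partial_i$ for $i<q$, and hence so is $KL^p$. If $\xi\in KL^p$, it follows that $L=KL^p$, which is impossible for a function field over $K$. Thus $d\xi\ne0$. As $L/K$ is regular of transcendence degree one, $L/K(\xi)$ is separable.

### 2.3. The tower $(L_r)$ stabilizes

Keep the notation of §2.2. Suppose that $L'=L_r=L(y)$ has degree $a\ge2$ over $L$. Let $P',\kappa',\nu'$ be its invariants, and put $\ell=\nu'/\nu=[L'_{P'}:L_P]$. Let $y_1,\dots,y_a$ be the conjugates of $y$ in $\overline{L_P}$, and put
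$$\Delta=\prod_{i\ne j}(y_i-y_j)\in L^\times.$$

By Lemma 2(b), $y$ is integral over $A_0$ and $\tilde y$ is integral over $A_\infty$. So $\Delta\in A_0$, and $\xi^{-2a(a-1)}\Delta\in A_\infty$ by (5). Hence $\mathbf h(\Delta)\le2a(a-1)$.

Extend $\mathbf v|_L$ to $\overline{L_P}$. All the $y_i$ have nonnegative valuation. The $\ell$ conjugates that correspond to $P'$ satisfy (4), so $\mathbf v(\Delta)\ge E\ell(\ell-1)$. By (3),
$$\Big(\frac{\ell-1}{a-1}\Big)^2\le\frac{\ell(\ell-1)}{a(a-1)}\le\frac2E.$$
With $\vartheta=\sqrt{2/E}<1$, this gives $\ell/a\le\vartheta+(1-\vartheta)/a\le(1+\vartheta)/2$. In other words,
$$\frac{\nu'}{\kappa'}\le\frac{1+\vartheta}{2}\cdot\frac{\nu}{\kappa}.$$
By Lemma 2(c), this can happen for only finitely many $r$.

From now on let $L=\bigcup_rL_r$, with invariants $\kappa,P,e,\nu$. This field is finite over $K(\xi)$ and stable under all the $\partial_i$, and $\Lambda=L\otimes_KK^s$.

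### 2.4. Descent to $k$

By Lemma 2(b), the valuation ring of every place of $L/K$ is stable under the $\partial_i$. The valuation rings of $\Lambda/K^s$ arise from these by separable base change and localization. So $T(\mathcal O_Q)\subset\mathcal O_Q[[z]]$ for every place $Q$ of $\Lambda/K^s$.

Call $Q$ *horizontal* if a uniformizer $\varpi$ at $Q$ satisfies $T(\varpi)\in\varpi\mathcal O_Q[[z]]$. In that case $\operatorname{ord}_Q\partial_ig\ge\operatorname{ord}_Qg$ for all $g\in\Lambda$. This has three consequences.

* The residue field at $Q$ is $K^s$. Indeed, $\partial_1$ descends to it, whereas every proper finite extension of $K^s$ contains $t^{1/p}$.
* For $g\in\mathcal O_Q$ we have $(\partial_ig)(Q)=\partial_i(g(Q))$.
* Each Riemann–Roch space $H^0(NQ)$ is stable under the $\partial_i$.

By (3), the places above $P$ are horizontal. So there are $\deg P\ge D\ge3$ of them. Choose three, say $Q_1,Q_2,Q_3$.

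Take $N$ large. For $j=1,3$, choose a nonzero $g_j\in H^0(NQ_j)$ that vanishes to the largest possible order at $Q_2$. It is unique up to a scalar, so $\partial_ig_j\in K^sg_j$ for all $i$. That is, $T(g_j)/g_j\in K^s[[z]]$.

Put $a=-\operatorname{ord}_{Q_3}g_3>0$ and $b=\operatorname{ord}_{Q_3}g_1\ge0$. A scalar multiple $u$ of $g_1^ag_3^b$ then satisfies
$$u(Q_2)=0,\qquad u(Q_3)=1,\qquad T(u)/u\in K^s[[z]].$$
Evaluating at $Q_3$ shows that $T(u)=u$.

For $c\in k$, every zero $Q$ of $u-c$ is horizontal. To see this, write $u-c=\epsilon\varpi^m$ with $\epsilon$ a unit at $Q$. Then $T(\epsilon)T(\varpi)^m=\epsilon\varpi^m$, so the prime element $\varpi$ of $\mathcal O_Q[[z]]$ divides $T(\varpi)$. Thus there are infinitely many horizontal places.

Choose $N$ so that $H^0(NQ_1)$ generates $\Lambda$ over $K^s$. Choose horizontal places $Q'_1,\dots,Q'_s\neq Q_1$ such that evaluation at them identifies $H^0(NQ_1)$ with $(K^s)^s$. Let $u_1,\dots,u_s$ be the basis with $u_j(Q'_l)=\delta_{jl}$. For $i\ge1$, the element $\partial_iu_j\in H^0(NQ_1)$ vanishes at every $Q'_l$, so it is zero. Hence $\Lambda$ is generated over $K^s$ by the $T$-fixed elements $u_j$.

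The field $M$ of $T$-fixed elements is linearly disjoint from $K^s$ over $k$. Indeed, take a shortest $K^s$-linear relation among elements of $M$, with one coefficient equal to 1. Applying the $\partial_i$ shows that all its coefficients lie in $k$. Therefore $M=k(u_1,\dots,u_s)=k(C)$ for a curve $C$, and $\Lambda=K^s(C)$.

At a horizontal place, the elements of $M$ take values in $\mathbb P^1(k)$. So every horizontal place is a point of $C(k)$. The places above $P$ contribute $e\deg(P)/D=\nu$ to each fibre $\xi^*(\gamma')$, and $\nu\ge(E/D)\kappa$ by Lemma 2(c). This proves Proposition 1. ∎

### 2.5. Proof of Theorem D(b)

Let $\pi$ be defined over a finite extension $K'$ of $K$, and let $\mathcal O$ be the valuation ring of $w$ in $K'$. Extend $\pi^*\mathcal O_{\mathbb P^1}(1)$ to a line bundle $\mathcal L$ on the regular scheme $C\times_k\operatorname{Spec}\mathcal O$. On the special fibre $C$, it has degree $\deg\pi$.

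The pencil defining $\pi$ meets $H^0(\mathcal L)$ in a saturated free $\mathcal O$-module of rank two. Let $s_0,s_1$ be a basis. Their reductions $\bar s_0,\bar s_1$ are linearly independent over $k$. Define $\sigma$ by $\sigma\circ\pi=(s_0:s_1)$.

Let $c\in C(k)$, and write $\sigma\pi(c)=(u_0:u_1)$ with $u_0,u_1\in\mathcal O$ coprime. Let $e_c$ be the multiplicity of $\pi$ at $c$. The section $u_1s_0-u_0s_1$ vanishes to order $e_c$ along $\{c\}\times\operatorname{Spec}\mathcal O$, so its reduction vanishes to order at least $e_c$ at $c$. This reduction is nonzero, and up to a scalar it depends only on the residue class of $\sigma\pi(c)$.

Hence $\sum e_c\le\deg\pi$, where the sum is over the $c\in C(k)$ that map into a given residue class. By part (a), each $\sigma(\gamma')$ in that class contributes at least $(E/D)\deg\pi$ to the sum. So there are at most $D/E$ of them. ∎

## 3. Non-isotrivial maps

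We use three published results.

* **Baker** [Ba, Theorems 1.6 and 1.9]. If $\phi$ is non-isotrivial, there is a place $w$ at which $\phi$ does not have potentially good reduction. There is also $c>0$ such that $\{x\in\mathbb P^1(K):\hat h(x)\le c\}$ is finite. So $\hat h$ has a positive lower bound on the wandering points of $\mathbb P^1(K)$.
* **Favre–Rivera-Letelier** [FR, Théorème E]. At such a place, the canonical measure $\mu_w$ of $\phi$ on the Berkovich projective line has no atoms.
* **Equidistribution** [BR, Theorem 10.24]. If finite Galois-stable sets $Z_j\subset K^s$ satisfy $\#Z_j\to\infty$, and their average canonical heights tend to $0$, then the uniform measures on the $Z_j$ converge weakly to $\mu_w$.

*Proof of Theorem C(a).* Suppose it fails. Then there are points $\gamma_j$ of degrees $D_j\to\infty$, and places $v_j$, with $\hat h(\gamma_j)\to0$ and $E_{v_j}(\gamma_j)>\sqrt{2D_j}$. The $\gamma_j$ are separable, so their Galois orbits $Z_j$ equidistribute to $\mu_w$.

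Choose disjoint connected open neighbourhoods $O_1,O_2$ of two points in the support of $\mu_w$. For some $c_0>0$ and all large $j$, each of them contains at least $c_0D_j$ points of $Z_j$.

Let $\sigma_j$ be given by Theorem D(b) for $\gamma_j$ and $w$. One of the sets $\sigma_j(O_1),\sigma_j(O_2)$ misses the Gauss point. Being connected, it lies in a single residue class. So $c_0D_j\le D_j/\sqrt{2D_j}$, which is false for large $j$.

The last assertion of (a) follows from $\hat h(\gamma)=\hat h(\beta)/d^m$ and $D\le d^m$, using Liouville's inequality when $D<D_0$. ∎

Let $e_\gamma(\phi^m)$ be the multiplicity of $\phi^m$ at $\gamma$, including the inseparable degree. Let $e_m(\beta)$ be its maximum over $\gamma\in\phi^{-m}(\beta)$. By functoriality of local heights, and because $x$ can be very close to at most one point of $\phi^{-m}(\beta)$,
$$\lambda_v(\phi^m(x),\beta)=\max_{\gamma\in\phi^{-m}(\beta)}e_\gamma(\phi^m)\,\lambda_v(x,\gamma)+O_m(1).\tag{7}$$

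**Lemma 3.** *If $\phi$ is not purely inseparable and $\beta$ is not exceptional, then $e_m(\beta)=o(d^m)$.*

*Proof.* The ratio $e_\gamma(\phi^m)/d^m$ does not increase along backward chains. If the lemma fails, König's lemma gives a chain $\beta=\beta_0,\beta_1,\dots$, with $\phi(\beta_{j+1})=\beta_j$, along which the ratio is bounded below. Then $\phi$ is totally ramified at $\beta_j$ for all large $j$.

There are only finitely many totally ramified points, since the separable degree of $\phi$ exceeds 1. So some $\beta_j$ lies in a cycle of totally ramified points. This cycle is backward invariant and contains $\beta$, a contradiction. ∎

*Proof of Theorem C(b).* A purely inseparable map is conjugate to $x^d$, as one sees by moving three fixed points to $0,1,\infty$. So $\phi$ is not purely inseparable, and Lemma 3 applies.

Let $m$ be large, and let $\gamma\in\phi^{-m}(\beta)$ be separable of degree $D$. By part (a), $E_v(\gamma)+1\le c_1\sqrt D$, where $c_1=D_0+3$. The conjugates of $\gamma$ all have the same multiplicity, so $e_\gamma(\phi^m)D\le d^m$. Therefore
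$$e_\gamma(\phi^m)\big(E_v(\gamma)+1\big)\le c_1\sqrt{e_m(\beta)\,d^m}.$$
This also holds for inseparable $\gamma$, since then $E_v(\gamma)=0$. By Lemma 3, we can fix $m$ so that the right side is at most $\varepsilon d^m/2$.

For $x\ne\gamma$ in $\mathbb P^1(K)$ we have $\lambda_v(x,\gamma)\le(E_v(\gamma)+1)\hat h(x)+O(1)$; for $x$ of bounded height this is Liouville's inequality. Apply (7) to $x=\phi^{n-m}(\alpha)$. For $n\ge m$ and $\phi^n(\alpha)\ne\beta$ we obtain
$$\lambda_v(\phi^n(\alpha),\beta)\le\tfrac\varepsilon2\,d^n\hat h(\alpha)+c_2,$$
where $c_2$ does not depend on $n$ or $\alpha$. By Baker's theorem, there is $N\ge m$ such that $d^N\hat h(\alpha)>\max(2c_2/\varepsilon,\hat h(\beta))$ for every wandering $\alpha\in\mathbb P^1(K)$. This $N$ works. ∎

## 4. Proof of Theorem A

In this section $k=\overline{\mathbb F}_p$.

### 4.1. Artin–Schreier maps violate (2)

We use the well-known identity $f_q^{\,p^i}(x)=x+x^{q^{p^i}}$; compare the example $z+z^p$ in [FR].

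Suppose $\phi^a\circ\theta=\theta\circ f_q^{\,b}$, so that $d^a=q^b$. Let $K'$ be a finite extension of $K$ over which $\theta$ is defined. Choose a place $v$ of $K'$ and a nonzero $y\in K'$ with $v(y)>0$. Choose $r\ge0$ such that $p^i\equiv r\pmod b$ for infinitely many $i$.

Put $\alpha=\theta(f_q^{\,r}(y))$ and $\beta=\theta(y)$. Then $\alpha$ is wandering. The point $\beta$ is not exceptional, since $y$ has $q^m$ preimages under $f_q^m$. For large $i$ as above and $n=a(p^i-r)/b$, we have
$$\phi^n(\alpha)=\theta\big(y+y^{q^{p^i}}\big).$$
Hence $\lambda_v(\phi^n(\alpha),\beta)\ge q^{p^i}-O(1)=q^rd^n-O(1)$.

For a concrete example, take $\phi(x)=1/(x^{-1}+x^{-q}+t^{-q})$. Then $\infty$ is not exceptional, but $\phi^{p^i-1}(t^q)=t^{q^{p^i}}$ is a polynomial for every $i$.

### 4.2. Reductions for the converse

Suppose that statement (2) of Theorem A fails. By Theorem C, $\phi$ is isotrivial. After enlarging $K$ and conjugating, we may assume that $\phi\in k(x)$, that $\alpha\in K\setminus k$, that $\beta\in\mathbb P^1(K)$ is not exceptional, and that
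$$\lambda_v(x_n,\beta)\ge\varepsilon d^n\quad(n\in I),\qquad\text{where }x_n=\phi^n(\alpha).\tag{8}$$
Here $\varepsilon>0$ and $I$ is infinite. Note that $h(x_n)=d^nh(\alpha)$.

*The point $\beta$ is not in $\mathbb P^1(k)$.* Suppose it is. Then $\phi$ is not purely inseparable, because such a map permutes the points over every sufficiently large finite field, which makes them exceptional. So Lemma 3 gives $\lambda_v(x_n,\beta)\le e_n(\beta)h(\alpha)=o(d^n)$, contradicting (8).

*The map $\phi$ is separable.* Otherwise $x_n\in K^{p^n}$, and (8) gives $\beta\in\bigcap_jK_v^{p^j}=k$.

### 4.3. The Galois closures of the iterates have genus at most one

Let $\theta_j:X_j\to\mathbb P^1$ be the Galois closure of $\phi^j$ over $k$.

Take $\mathcal U$ containing $I$, and put $\xi_m=(x_{n-m})_n\in K^*$. Then $\phi(\xi_{m+1})=\xi_m$. The preimages of $\beta$ are not in $\mathbb P^1(k)$, so they are not critical. By (7) and (8), some $\beta_m\in\phi^{-m}(\beta)$ satisfies
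$$\lim_{\mathcal U}\frac{v(x_{n-m}-\beta_m)}{h(x_{n-m})}\ge\frac{\varepsilon d^m}{h(\alpha)}.$$
The degree of $\beta_m$ is at most $d^m$, so Proposition 1 applies to $\xi_m$ for all large $m$. It gives fields $\Lambda_m=K^s(C_m)\subset\Omega$. Clearly $\Lambda_m\subset\Lambda_{m+1}$, and taking $T$-fixed elements gives $k(C_m)\subset k(C_{m+1})$.

The extension $\Lambda_m(\xi_{m+1})/\Lambda_m$ is separable, hence stable under the $\partial_i$. So $\Lambda_{m+1}=\Lambda_m(\xi_{m+1})$, and the degrees $[\Lambda_m:K^s(\xi_m)]$ do not increase. Fix $m$ from which these degrees are constant. Then $[\Lambda_{m+j}:\Lambda_m]=d^j$ for all $j$. Thus the equation $\phi^j(X)=\xi_m$ is irreducible over $\Lambda_m$.

Let $k(Y)$ be the normal closure of $k(C_{m+j})/k(C_m)$. The field $K^s(Y)$ is normal over $\Lambda_m$ and contains one root of this equation, so it contains all of them. Hence the map $\xi_m:Y_{K^s}\to\mathbb P^1$ factors as $\theta_j\circ g$, for a nonconstant $K^s$-morphism $g:Y\to X_j$.

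Suppose $X_j$ has genus at least 2. The scheme $\mathrm{Mor}_k(Y,X_j)$ has tangent space $H^0(Y,g_0^*T_{X_j})=0$ at every nonconstant morphism $g_0$. So the nonconstant morphisms are isolated points, and $g$ is defined over $k$. Then $\xi_m$ maps $C_m(k)$ into $\mathbb P^1(k)$. But by Proposition 1, it maps some point of $C_m(k)$ to $\beta_m\notin\mathbb P^1(k)$.

Therefore every $X_j$ has genus at most one.

### 4.4. The map $\phi$ comes from an algebraic group

**Lemma 4.** *Let $\phi\in k(x)$ be separable of degree $d\ge2$, and suppose every $X_m$ has genus at most one. Then there are a group $G$ over $k$, a nonconstant map $\theta:G\to\mathbb P^1$, and an endomorphism $\psi$ of $G$, such that $\phi\circ\theta=\theta\circ\psi$. The group $G$ is $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve.*

Compare Pakovich [Pa] in characteristic zero, and Bridy's dynamically affine maps [Br].

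*Proof.* Let $\Gamma_m$ be the Galois group of $\theta_m$. There are Galois covers $a_m,b_m:X_{m+1}\to X_m$ with
$$\theta_ma_m=\theta_{m+1}=\phi\,\theta_mb_m.$$
Let $\Sigma$ be the set of exceptional points. They are totally ramified, so $\#\Sigma\le2$ by Riemann–Hurwitz. If $\#\Sigma=2$, then $\phi$ is conjugate to $x^{\pm d}$, and we take $G=\mathbb G_m$. So assume $\#\Sigma\le1$, and put $U_m=X_m\setminus\theta_m^{-1}(\Sigma)$. Both $a_m$ and $b_m$ restrict to finite maps $U_{m+1}\to U_m$.

*Claim. For large $m$, the curves $U_m$ are all elliptic, all $\mathbb G_m$, or all $\mathbb A^1$. Moreover $a_m$ and $b_m$ are étale on $U_{m+1}$.*

Suppose first that $X_m$ has genus one for large $m$. Then $a_m$ and $b_m$ are étale. The ramification indices of the $\theta_m$ are therefore bounded, so $\Sigma=\emptyset$.

Otherwise every $X_m$ has genus zero. By Dickson's classification (see [Fa]), a finite subgroup of $\mathrm{PGL}_2(k)$ has an orbit of size at most two, or else is isomorphic to $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(\mathbb F_q)$ or $\mathrm{PGL}_2(\mathbb F_q)$. The groups in this list have boundedly many normal subgroups. But $\Gamma_m$ surjects onto every earlier $\Gamma_j$, and $\#\Gamma_j\ge d^j$. So $\Gamma_m$ has an orbit of size at most two for large $m$.

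The sets $\{z:\#\theta_m^{-1}(z)\le2\}$ are thus eventually finite and nonempty, and they decrease with $m$. A point $z$ in their intersection has $e_m(z)\ge d^m/2$, so it is exceptional by Lemma 3. Hence $\Sigma=\{z\}$, and the $U_m$ are eventually all $\mathbb G_m$ or all $\mathbb A^1$. Finite separable maps $\mathbb G_m\to\mathbb G_m$ are étale, so only $\mathbb A^1$ remains.

In that case $\Gamma_m$ acts by affine maps. If its order were always prime to $p$, it would have a unique fixed point in $U_m$. These fixed points would be compatible under the $a_m$, and would give a second exceptional point. So $p$ divides $\#\Gamma_m$ for large $m$.

The deck group $N$ of $a_m$, or of $b_m$, is normal in a subgroup $H\subset\Gamma_{m+1}$ with $H/N\cong\Gamma_m$. Suppose $N$ contains a map $x\mapsto\zeta x+c$ with $\zeta\ne1$. Its commutator with translation by $s$ is translation by $(\zeta-1)s$. So $N$ contains all the translations in $H$, and $H/N$ has order prime to $p$. This is a contradiction. Thus $N$ consists of translations, and the claim is proved.

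On each of the three kinds of curve, an automorphism that is not a translation for the group law has a fixed point. Let $A_m\subset\Gamma_m$ be the subgroup of translations, and put $V_m=U_m/A_m$, a curve of the same kind. For a subgroup $H\subset\Gamma_m$, the map $U_m\to U_m/H$ is étale exactly when $H\subset A_m$.

The composite $U_{m+1}\xrightarrow{a_m}U_m\to V_m$ is étale, so $k(V_{m+1})\subset k(V_m)$. Hence for large $m$ the covers $V_m\to\mathbb P^1$ all coincide with a single cover $\theta:V\to\mathbb P^1$.

The composite $U_{m+1}\xrightarrow{b_m}U_m\to V$ is also étale, and following it by $\phi\theta$ gives $\theta_{m+1}$. So it is the quotient by a subgroup $A'\subset A_{m+1}$. The natural map
$$\psi:V=U_{m+1}/A'\longrightarrow U_{m+1}/A_{m+1}=V$$
satisfies $\theta\psi=\phi\theta$. It is an isogeny of degree $d\ge2$ followed by a translation, so it has a fixed point. Taking that point as the origin of $G=V$ makes $\psi$ an endomorphism. ∎

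### 4.5. Reduction to a unit equation

Write $G$ additively, and let $\bar G$ be its smooth compactification. Regard points of $G(K)$ as maps $B\to\bar G$. Enlarge $K$ so that $\alpha=\theta(a)$ with $a\in G(K)$, and so that $\theta^{-1}(\beta)\subset G(K)$. All these points are nonconstant.

Apply functoriality of local heights to $\theta$ and to translations, and shrink $I$. By (8), there is $b\in\theta^{-1}(\beta)$ such that the points
$$y_n=\psi^n(a)-b\qquad(n\in I)$$
meet the origin at $v$ with multiplicity $\gg d^n$. Also $\deg y_n=O(d^n)$, and $y_n$ is nonconstant for large $n$.

Factor $y_n$ as a separable map $y_n':B\to\bar G'$, where $G'$ is a Frobenius twist of $G$, followed by a Frobenius map of degree $p^{j_n}$. Let $\omega$ be a nonzero invariant differential on $G'$. The polar divisor of the nonzero differential $(y_n')^*\omega$ is bounded independently of $n$:

* If $G$ is elliptic, there are no poles.
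* If $G=\mathbb G_m$, the poles are simple and lie among the zeros and poles of $a$ and $b$.
* If $G=\mathbb G_a$, then $y_n=\sum_lc_la^{p^l}-b$ with $c_l\in k$. Let $J$ be the largest pole order of $a$ and $b$. At a pole of $a$ or $b$, every negative exponent in the Laurent expansion of $y_n$ has prime-to-$p$ part of size at most $J$. The same holds for $y_n'=y_n^{1/p^{j_n}}$, so $dy_n'$ has poles of order at most $J+1$.

A canonical divisor on $B$ has fixed degree, so the order of $(y_n')^*\omega$ at $v$ is bounded above. Hence the ramification index of $y_n'$ at $v$ is bounded, and $p^{j_n}\gg d^n$.

Choose a global field $K_0$, with constant field $\mathbb F_Q$ and $K=K_0k$, such that $G$ and $\psi$ are defined over $\mathbb F_Q$ and $a,b\in G(K_0)$. Let $F$ be the $Q$-power Frobenius endomorphism of $G$. By the previous paragraph, $y_n=F^{s_n}(z_n)$, where $s_n\to\infty$ and $z_n\in G(K_0)$ has bounded degree. There are finitely many such points. After shrinking $I$ again,
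$$\psi^n(a)-b=F^{s_n}(z)\qquad(n\in I)$$
for a single nonconstant point $z$.

The ring $R\subset\operatorname{End}(G)$ generated by $\psi$ and $F$ is a commutative domain. Let $\mathbb E$ be its fraction field. Nonzero endomorphisms have kernel in $G(k)$, so $a,b,z$ are nonzero in $G(K)\otimes_R\mathbb E$. Since $\mathbb E$ is infinite, some linear form is nonzero on all three. Applying it gives $c_1,c_2\in\mathbb E^\times$ with
$$c_1\psi^n-1=c_2F^{s_n}\qquad(n\in I).\tag{9}$$
The elements $\psi^n$ are distinct.

If $G$ is $\mathbb G_m$ or an elliptic curve, then $\mathbb E$ is a number field. In that case (9) contradicts the finiteness of the set of solutions of the $S$-unit equation [La, Chapter 8]. So $G=\mathbb G_a$.

### 4.6. The additive case

Now $\operatorname{End}(G)=k\{\tau\}$, where $\tau(x)=x^p$. The ring $R$ lies in $\mathbb F_Q\{\tau\}$, which is a finite module over $\mathbb F_p[F]$. So $\mathbb E$ is a global function field.

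For a finite set $S$ of places of $\mathbb E$, there are only finitely many $u\notin\mathbb E^p$ such that $u$ and $u-1$ are both $S$-units. Indeed, Mason's inequality [Ma] bounds their height.

For large $n\in I$, write $c_1\psi^n=u^{p^i}$ with $u\notin\mathbb E^p$. By (9), $c_2F^{s_n}=(u-1)^{p^i}$. So one value of $u$ occurs for infinitely many $n$. Divide the equations for two such $n$, taken far apart, and put $\rho=u-1$. We obtain positive integers $A,N,j$ with
$$\psi^A=(1+\rho)^N,\qquad \rho^N=\tau^j.$$

We work in the skew field of fractions of $k\{\tau\}$, which contains $\mathbb E$. Comparing degrees in $\tau$ gives $j=rN$ for an integer $r\ge1$. We now argue as in Hilbert's Theorem 90. Choose a nonzero $c\in R$ with $c\rho^i\in R$ for $0\le i<N$. For $\mu\in\mathbb F_{p^j}$, put
$$\eta=\sum_{i=0}^{N-1}c\rho^i\,\mu\,\tau^{r(N-1-i)}\in k\{\tau\}.$$
Then $\rho\eta-\eta\tau^r=c(\tau^j\mu-\mu\tau^j)=0$.

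We can choose $\mu$ so that $\eta\ne0$. Indeed, $\mu\tau^{rl}=\tau^{rl}\mu^{p^{-rl}}$, and the automorphisms $\mu\mapsto\mu^{p^{-rl}}$ of $\mathbb F_{p^j}$, for $0\le l<N$, are distinct and hence linearly independent over $k$.

It follows that $\psi^A\eta=\eta(1+\tau^r)^N$. With $q=p^r$, this gives
$$\phi^A\circ(\theta\circ\eta)=(\theta\circ\eta)\circ f_q^{\,N}.$$
So $\phi$ is an Artin–Schreier map, and Theorem A is proved. ∎

## 5. Proof of Corollary B, and comparison with [H1]

*Proof of Corollary B.* Put $x_n=\phi^n(\alpha)$. Then $h(x_n)=d^n\hat h(\alpha)+O(1)$, and $\hat h(\alpha)>0$ by Baker's theorem or by Northcott's. For (a), let $v$ be the place at infinity of $k(t)$. Then
$$\deg b_n=h(x_n)-\lambda_v(x_n,\infty),\qquad \deg a_n=h(x_n)-\lambda_v(x_n,0).$$
For (b), if $x_n$ is $S$-integral relative to $\beta$, then $\sum_{v\in S}\lambda_v(x_n,\beta)=h(x_n)+h(\beta)$. Both parts now follow from Theorem A or Theorem C. ∎

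Finally, we check that the hypotheses of [H1, Theorem 1.1] imply ours. Its hypothesis (2), that $\infty$ is not postcritical, implies that $\infty$ is not exceptional. Its hypothesis (1) is the inconsistency of some of the linear equations obtained by comparing coefficients in
$$\frac{\partial\phi}{\partial t}+R_1(x)\frac{\partial\phi}{\partial x}=R_2(\phi),\tag{10}$$
where $R_1,R_2$ are unknown polynomials of degree at most two. So it suffices to show that (10) is solvable over $K^s$ for every Artin–Schreier map $\phi$.

By §4, such a map is conjugate over $\bar K$ to a map $\phi_0\in k(x)$ that falls in the case $G=\mathbb G_a$ of Lemma 4. There $\theta$ is a cyclic cover of degree $\ell$ prime to $p$. In suitable coordinates $\theta=x^\ell$, and $\psi=xg(x^\ell)$ is separable and additive. Thus $\phi_0=xg(x)^\ell$ and $\phi_0'=g(0)g^{\ell-1}$.

The exceptional point of $\phi$ is a simple fixed point, so it is defined over $K^s$. Move it to $\infty$. Then
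$$\phi(x)=z+c^{-1}\phi_0(c(x-z))\in K^s[x]$$
for some $c,z\in\bar K$. If $\ell>1$, then $z$ is the remainder of $\phi$ modulo $\phi'$, so $z\in K^s$. If $\ell=1$, then $c^{-1}\phi_0(cx)=\phi(x)-\phi(0)$. In both cases $c^{-1}\phi_0(cx)\in K^s[x]$. This polynomial has a root in $c^{-1}k^\times$ of multiplicity prime to $p$, so $c\in K^s$.

Hence the original map has the form $\sigma_1\phi_0\sigma_2$ with $\sigma_1,\sigma_2\in\mathrm{PGL}_2(K^s)$. Differentiating with respect to $t$ gives a solution of (10).

In particular, under the hypotheses of [H1, Theorem 1.1], the constants $2$ and $1/2$ in that theorem can both be replaced by $1$.
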